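\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\def\e{{\mathbb E}}
\def\p{{\mathbb P}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\T{{\mathbb T}}
\def\ee{\mathrm{e}}
\def\one{{\bf 1}}
\def\A{\mathscr{A}}
\def\F{\mathscr{F}}
\def\L{\mathscr{L}}
\def\M{\mathscr{M}}
\def\Um{\mathscr{U}_{\min}}
\def\ex{\mathbf{e}}
\newcommand{\pa}[1]{\overleftarrow{#1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf Integral tests for the most visited sites}
\smallskip
\centerline{\Large\bf of slow biased random walks on trees}

\bigskip

\begin{quote}\small
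\noindent{\slshape\bfseries Summary.} For the randomly biased walk on a Galton--Watson tree in the slow regime, Hu and Shi proved a weak law for the local times, and deduced that the most visited sites are tight. We determine the almost sure form of both results. The constant of the weak law is the almost sure upper limit of the normalized local time, the lower limit is zero, and one integral test gives both the lower functions and the frequency of the exceptional times. A second integral test gives the upper functions of the most visited sites. In particular, their generation obeys a law of the iterated logarithm at scale $(\log n)^2\log\log\log n$, with constant $8/(\pi^2\sigma^2)$. Besides finite variance, we only assume the moment condition that is necessary and sufficient for the derivative martingale to have a non-trivial limit.

\medskip
\noindent{\slshape\bfseries Keywords.} Biased random walk, branching random walk, local time, most visited site, integral test, law of the iterated logarithm.

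\medskip
\noindent{\slshape\bfseries 2020 Mathematics Subject Classification.} 60K37, 60J80, 60F15.
\end{quote}

\section{Introduction}

Let $\T$ be a locally finite supercritical Galton--Watson tree with root $\varnothing$, and let $(V(x),\,x\in\T)$ be a branching random walk with $V(\varnothing)=0$, called the potential. The pair $\omega:=(\T,V)$ is the environment, and $\P$ is its law. We write $|x|$ for the generation of $x$ and $\pa x$ for its parent. The root is given an extra parent $\pa\varnothing\notin\T$. Put
$$
\Lambda(x):=\sum_{y:\,\pa y=x}\ee^{-[V(y)-V(x)]},\qquad
\widetilde\Lambda(x):=\sum_{y:\,\pa y=x}[V(y)-V(x)]_+\,\ee^{-[V(y)-V(x)]},
$$
and define the symmetrized potential $U$ by $\ee^{-U(x)}:=\ee^{-V(x)}(1+\Lambda(x))$.

Given $\omega$, the biased walk $(X_n)$ starts at $\varnothing$. From $x\in\T$ it moves to $\pa x$ with probability $\ee^{U(x)-V(x)}$, and to a child $y$ with probability $\ee^{U(x)-V(y)}$. From $\pa\varnothing$ it moves to $\varnothing$. Its quenched law is $P_\omega$, and $\p:=\int P_\omega\,\P(\mathrm d\omega)$ is the annealed law. A star, as in $\P^*$ and $\p^*$, indicates conditioning on non-extinction.

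We work in the boundary case with finite variance:
\begin{equation}\label{H1}
\E\sum_{|x|=1}\ee^{-V(x)}=1,\qquad \E\sum_{|x|=1}V(x)\ee^{-V(x)}=0,\qquad
\sigma^2:=\E\sum_{|x|=1}V(x)^2\ee^{-V(x)}<\infty .
\end{equation}
Supercriticality forces $\sigma^2>0$. With $\Lambda:=\Lambda(\varnothing)$ and $\widetilde\Lambda:=\widetilde\Lambda(\varnothing)$, our only other assumption is
\begin{equation}\label{H2}
\E\big[\Lambda(\log_+\Lambda)^2+\widetilde\Lambda\log_+\widetilde\Lambda\big]<\infty .
\end{equation}
Under \eqref{H1}, the derivative martingale $\sum_{|x|=m}V(x)\ee^{-V(x)}$ has an almost sure limit $D_\infty$, and \eqref{H2} holds if and only if $D_\infty>0$, $\P^*$-a.s.\ (Biggins and Kyprianou~\cite{BK}, A\"id\'ekon~\cite{A}, Chen~\cite{C}).

The local times and the set of most visited (or favourite) sites are
$$
L_n(x):=\sum_{i=1}^n\one_{\{X_i=x\}},\qquad \A_n:=\Big\{x\in\T:\,L_n(x)=\max_{y\in\T}L_n(y)\Big\}.
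$$
Favourite sites were introduced by Erd\H os and R\'ev\'esz~\cite{ER}. They escape to infinity for the simple walk on the line (Bass and Griffin~\cite{BG}) and for Sinai's walk (Hu and Shi~\cite{HS00}). On trees, Hu and Shi~\cite{HS15} found a different picture. They assumed, for some $\delta>0$, that $\E\sum_{|x|=1}(\ee^{-(1+\delta)V(x)}+\ee^{\delta V(x)})<\infty$ and that the number of children has a moment of order $1+\delta$; this implies \eqref{H2}. Their main theorem states that for every $\varepsilon>0$,
\begin{equation}\label{HS}
\sup_{x\in\T}P_\omega\Big\{\Big|\frac{\log n}{n}L_n(x)-\frac{\sigma^2}{4D_\infty}\ee^{-U(x)}\Big|>\varepsilon\Big\}\to0\qquad\hbox{in $\P^*$-probability}.
\end{equation}
They also obtained $\p^*(\A_n\subset\Um)\to1$, where $\Um$ is the finite set of minimizers of $U$, and left open whether this inclusion holds almost surely for all large $n$.

For the diffusive and sub-diffusive regimes, favourite sites were later studied by Chen, de Raph\'elis and Hu~\cite{CRH}, who showed that they oscillate in part of the sub-diffusive regime, and the maximal local time by Chen and de Raph\'elis~\cite{CR}. In the slow regime considered here, Chen~\cite{Cheavy} proved a weak law for the number of heavily visited edges.

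The present paper gives the almost sure counterparts of the results of \cite{HS15}. The following consequence answers the open question in the negative, and says how far the favourite sites go.

\medskip
\noindent{\bf Corollary \ref{c:lil}.} {\it Assume \eqref{H1} and \eqref{H2}. Then $\p^*$-almost surely, for any choice of $x_n\in\A_n$,}
$$
\limsup_{n\to\infty}\frac{|x_n|}{(\log n)^2\log\log\log n}=\frac{8}{\pi^2\sigma^2}.
$$

The normalization and the constant are those of the law of the iterated logarithm for Sinai's walk~\cite{HS98}, although here the sequence $(|x_n|)$ is tight.

\section{Statement of results}

Write
$$
\varrho:=\frac{\sigma^2}{4D_\infty},\qquad \ell(x):=\varrho\,\ee^{-U(x)},\qquad \ell_n(x):=\frac{\log n}{n}L_n(x),
$$
and let $\|\cdot\|$ be the supremum norm on $\T$. We first extend \eqref{HS} to condition \eqref{H2}, with the supremum inside the probability, and for almost every environment.

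\begin{theorem}\label{t:weak}
Assume \eqref{H1} and \eqref{H2}. For $\P^*$-almost every $\omega$ and every $\varepsilon>0$,
$$
P_\omega\{\|\ell_n-\ell\|>\varepsilon\}\to0,\qquad P_\omega\{\A_n\subset\Um\}\to1 .
$$
\end{theorem}

The next two theorems are the main results.

\begin{theorem}\label{t:local}
Assume \eqref{H1} and \eqref{H2}. Then $\p^*$-a.s., $\limsup_{n\to\infty}\ell_n(x)=\ell(x)$ for all $x\in\T$. Moreover, let $f:[1,\infty)\to(0,\infty)$ be non-decreasing, and put
$$
I(f):=\int_3^\infty\frac{\mathrm dt}{t\,f(t)\log t}.
$$
{\rm(i)} If $I(f)<\infty$, then $\p^*$-a.s., for all $x\in\T$ and $\varepsilon>0$,
$$
\lim_{n\to\infty}f(n)\ell_n(x)=\infty,\qquad \sum_n\frac{\one_{\{\|\ell_n-\ell\|>\varepsilon\ {\rm or}\ \A_n\not\subset\Um\}}}{nf(n)}<\infty .
$$
{\rm(ii)} If $I(f)=\infty$, then $\p^*$-a.s., for all $x\in\T$ and $\varepsilon>0$,
$$
\liminf_{n\to\infty}f(n)\ell_n(x)=0,\qquad \sum_n\frac{\one_{\{\ell_n(x)<\varepsilon\ {\rm and}\ \A_n\cap\Um=\emptyset\}}}{nf(n)}=\infty .
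$$
\end{theorem}

Thus almost surely, $\|\ell_n-\ell\|\to0$ and $\A_n\subset\Um$ outside a set of times of logarithmic density zero, and this set cannot be dispensed with. More precisely, by Kronecker's lemma and summation by parts, $\sum_{n\le N}\frac1n\one_{\{\A_n\not\subset\Um\}}$ is $O((\log\log N)^p)$ for every $p>1$ and for no $p<1$.

The test for the favourite sites involves the truncated variance
$$
\sigma^2(s):=\E\sum_{|x|=1}V(x)^2\ee^{-V(x)}\one_{\{|V(x)|\le s\}},
$$
as does Feller's test~\cite{F} for sums of i.i.d.\ variables with two moments.

\begin{theorem}\label{t:fav}
Assume \eqref{H1} and \eqref{H2}. Let $a:[1,\infty)\to(0,\infty)$ be non-decreasing, and put
$$
J(a):=\int_3^\infty\exp\Big(-\frac{\pi^2}{8}\,\sigma^2(\log t)\,a(t)\Big)\frac{\mathrm dt}{t\log t}.
$$
{\rm(i)} If $J(a)<\infty$, then $\p^*$-a.s., $\max_{x\in\A_n}|x|\le a(n)(\log n)^2$ for all large $n$.

\noindent{\rm(ii)} If $J(a)=\infty$, then $\p^*$-a.s., $\min_{x\in\A_n}|x|>a(n)(\log n)^2$ for infinitely many $n$.

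\noindent If $\sigma^2-\sigma^2(s)=O(1/\log\log s)$, in particular under the assumptions of \cite{HS15}, the truncated variance may be replaced by $\sigma^2$ in this test.
\end{theorem}

\begin{corollary}\label{c:lil}
Assume \eqref{H1} and \eqref{H2}. Then $\p^*$-almost surely, for any choice of $x_n\in\A_n$,
$$
\limsup_{n\to\infty}\frac{|x_n|}{(\log n)^2\log\log\log n}=\frac{8}{\pi^2\sigma^2}.
$$
\end{corollary}

The divergent halves of both tests come from one proposition. It says that in about $\ee^k$ excursions from the root, the walk makes about $\ee^k/k$ independent attempts in fresh environments.

Let $\tau_0:=0$, let $\tau_j$ be the time of the $j$-th step from $\pa\varnothing$ to $\varnothing$, and put $j_k:=\lceil\ee^k\rceil$. Let $T_z$ be the hitting time of $z$. The {\it excursion} $\ex_z$ is the path from time $T_z$ until the next visit to $\pa z$, relabelled so that $z$ becomes the root. Its length is the number of instants it occupies, so $\ex_\varnothing$ has length $\tau_1$. Let $\M_t$ be the set of vertices that are the first on their ancestral path to satisfy $V>t$.

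\begin{proposition}\label{p:trials}
Assume \eqref{H1} and \eqref{H2}. For every $\delta>0$ there is an integer $K\ge1$ with the following property. Let $E_k$ be sets of excursions, let $\pi_k:=\p(\ex_\varnothing\in E_k)$, and let $w_k\in[0,1]$ satisfy $\sum_kw_k\min(1,\ee^k\pi_k/k)=\infty$. Let $B_k$ be the event that $\ex_z\in E_k$ for some $z\in\M_k$ such that
\begin{equation}\label{trial}
\tau_{j_{k-K}}<T_z<\tau_{j_{k+K}},\qquad T_z\le k\ee^{k+2K},\qquad \|L_{T_z}\|\le\ee^{k+2K}.
\end{equation}
Then $\p^*(\sum_kw_k\one_{B_k}=\infty)\ge1-\delta$.
\end{proposition}

Several tools come from earlier work. The barriers $\L_\lambda$ below and the use of covariances of edge local times are from Hu and Shi~\cite{HS16}, who also proved a version of Lemma~\ref{l:Y} in probability, under the assumptions of \cite{HS15}. The branching structure of edge local times is taken from A\"id\'ekon and de Raph\'elis~\cite{AR}. The idea of producing distant favourite sites from many independent subtrees, each with a maximal local time whose tail is of order $1/r$, is used in the sub-diffusive regime in \cite{CRH}.

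Section~\ref{s:pre} contains preliminaries. Theorem~\ref{t:weak}, Proposition~\ref{p:trials} and Theorem~\ref{t:local} are proved in Sections~\ref{s:weak}, \ref{s:trials} and \ref{s:local}, and Theorem~\ref{t:fav} and its corollary in Section~\ref{s:fav}.

From now on, \eqref{H1} and \eqref{H2} are in force. We write $z<x$ if $z\in\T$ is a strict ancestor of $x$, $z\le x$ if equality is allowed, and $x\wedge y$ for the last common ancestor. The positive constants $c$ and $C$ may change from line to line. They may depend on the law of $\omega$ and on parameters that have been fixed.

\section{Preliminaries}\label{s:pre}

Let $\F_m$ be generated by the first $m$ generations and their potentials. Let $\underline V(x)$ and $\overline V(x)$ be the minimum and the maximum of $V(z)$ over $z\le x$, and $V^\#(x):=\max_{y\le z\le x}[V(y)-V(z)]$. Define
$$
R(x):=\sum_{z\le x}\ee^{V(z)},\qquad H(x):=R(x)\ee^{-V(x)},\qquad h(x):=\log H(x).
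$$
Then $0\le h(x)-[\overline V(x)-V(x)]\le\log(1+|x|)$, and for a child $y$ of $x$,
\begin{equation}\label{rec}
H(y)=1+H(x)\ee^{-[V(y)-V(x)]}\le H(x)(1+\Lambda(x)).
\end{equation}
A {\it line} is the set of vertices at which some given property of the sequence of ancestral potentials holds for the first time. Generations and the sets $\M_t$ are lines. Let $\L_\lambda$ be the line where $h>\lambda$ first holds. We write $x<\L_\lambda$ if $h(z)\le\lambda$ for all $z\le x$; this implies $V^\#(x)\le\lambda$. We write $x\le\L_\lambda$ if $x<\L_\lambda$ or $x\in\L_\lambda$. For $\alpha\ge0$, put
$$
\T_\alpha:=\{x:\,\underline V(x)\ge-\alpha\},\qquad \Omega_\alpha:=\{\T_\alpha=\T\}.
$$

\begin{fact}[many-to-one formula, see \cite{HS16}]
There are i.i.d.\ pairs $(\xi_i,\Lambda_i)$ such that, with $S_i:=\xi_1+\cdots+\xi_i$, for all $m\ge1$ and measurable $F\ge0$,
$$
\E\sum_{|x|=m}\ee^{-V(x)}F\big(V(x_i),\Lambda(x_{i-1});\,1\le i\le m\big)=\E\,F(S_i,\Lambda_i;\,1\le i\le m),
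$$
where $x_i$ is the ancestor of $x$ in generation $i$.
\end{fact}

We use this formula without further mention. It gives $\E\xi_1=0$, $\E\xi_1^2=\sigma^2$, $\E(\log_+\Lambda_1)^2<\infty$, and $\E\sum_{x\in\L}\ee^{-V(x)}\le1$ for every line $\L$. We define $\underline S_i$, $\overline S_i$, $S_i^\#$ and $h_i$ from $(S_0=0,\dots,S_i)$ in the same way as for $V$, and put
$$
\kappa:=\inf\{i:S_i<-\alpha\},\qquad\nu_t:=\inf\{i:S_i>t\},\qquad\theta_\lambda:=\inf\{i:h_i>\lambda\}.
$$

\begin{fact}[{\cite[Section 5.1]{LL}}]\label{f:rw}
For $u,v\ge0$, we have $\P(\underline S_i\ge-u)\le C(1+u)(1+i)^{-1/2}$, and the probability that $S$ enters $(v,\infty)$ before $(-\infty,-u)$ lies between $c\frac{1+u}{1+u+v}$ and $C\frac{1+u}{1+u+v}$.
\end{fact}

For $\lambda\ge1$ and $u\ge 0$, we have
\begin{equation}\label{time}
\P(S_i^\#\le\lambda)\le C\ee^{-ci/\lambda^2},\qquad \sum_{i\ge0}\P(\underline S_i\ge-u,\ S_i^\#\le\lambda)\le C(1+u)\lambda .
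\end{equation}
The first bound is the central limit theorem applied to blocks of length of order $\lambda^2$. For the second, use Fact~\ref{f:rw} on the first half of the path and the first bound on the second half. Also, if $h_i\ge v$ for some $i<\kappa$, then either $\kappa>v^2$ or $\overline S_i\ge v-\alpha-\log(1+v^2)$. So for fixed $\alpha$,
\begin{equation}\label{reach}
\P\Big(\max_{i<\kappa}h_i\ge v\Big)\le\frac{C}{1+v},\qquad v\ge0 .
\end{equation}

\begin{fact}[{\cite{Ly}, \cite{BK}, \cite[Appendix A]{A}}]\label{f:brw}
Almost surely, $W_m:=\sum_{|x|=m}\ee^{-V(x)}\to0$. There is a function $\varphi$ on $[0,\infty)$ (a normalized renewal function), with $0<\varphi(v)\le C(1+v)$ and $\varphi(v)/v\to1$ at infinity, such that for every $\alpha\ge0$,
$$
\sum_{|x|=m,\ x\in\T_\alpha}\varphi(\alpha+V(x))\,\ee^{-V(x)}
$$
is a martingale converging a.s.\ and in $L^1$. Its limit $D^{(\alpha)}_\infty$ equals $D_\infty$ on $\Omega_\alpha$.
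\end{fact}

In particular, $V(x)$ and $U(x)$ tend to infinity with $|x|$, and $\P(\Omega_\alpha)\to1$ as $\alpha\to\infty$. We therefore fix $\alpha$, and argue on $\Omega_\alpha$ whenever this is convenient.

\begin{lemma}\label{l:occ}
Let $(\chi_i)$ be adapted to the pairs $(\xi_i,\Lambda_i)$, with $\chi_{i+1}-\chi_i\ge\pm\xi_{i+1}$ for a fixed sign. Let $\lambda\in\mathbb R$ and $u\ge0$. From any stopping time on, the conditional expected number of visits of $\chi$ to $[\lambda-u-1,\lambda-u]$ before it enters $(\lambda,\infty)$ is at most $C(1+u)$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $\P(\pm\xi_1>\delta)>0$, and cut the interval into $\lceil1/\delta\rceil$ pieces of length at most $\delta$. Consider a visit to a piece. By Fact~\ref{f:rw}, with conditional probability at least $c/(1+u)$, the walk $\pm S$ makes a step larger than $\delta$, and then gains more than $u+1$ before going below its new position. In that case the visit is the last one counted in this piece.
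\end{proof}

The lemma applies to $S$, to $-S$, and, by \eqref{rec}, to $h$. To use \eqref{H2}, define for integers $u\ge0$
$$
\Theta_u(x):=(1+u)(1+\Lambda(x))+\widetilde\Lambda(x),\qquad\Theta_u:=\Theta_u(\varnothing),
$$
$$
\beta_u:=\E\big[\Theta_u\min(1,\ee^{-u}\Theta_u)\big],\qquad
\gamma_u:=\ee^u\,\E\big[\min(1,\ee^{-u}\Theta_u)^2\big],\qquad
b_k:=\sum_{u=0}^k\frac{(1+u)\gamma_u}{1+k-u}.
$$
Put $\gamma_u:=\ee^u$ for $u<0$. Note that $b_k\ge1/(1+k)$. When an integer $k\ge1$ is given, we write $u(x):=\lfloor k-h(x)\rfloor$. By Lemma~\ref{l:occ} and \eqref{reach},
\begin{equation}\label{green}
\E\sum_{x\in\T_\alpha,\ x\le\L_k}\ee^{-V(x)}\gamma_{u(x)}\le Cb_k .
\end{equation}

\begin{lemma}\label{l:mom}
We have $\sum_{u\ge0}\beta_u<\infty$ and $\sum_{u\in\mathbb Z}(1+|u|)\gamma_u<\infty$. If $(F_k)_{k\ge0}$ is positive and non-decreasing, with $\sum_{k\ge1}1/(kF_k)<\infty$, then $\sum_kb_k/F_k<\infty$.
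\end{lemma}

\begin{proof}
Let $v$ be the least integer $u\ge1$ with $\Theta_u\le\ee^u$. Then $\ee^{v-1}\le\Theta_v\le\ee^v$, and $\Theta_{v+i}\le(1+i)\Theta_v$. Splitting the first two series at $v$ before taking expectations, we see that their parts with $u\ge0$ are at most $C\,\E[v\Theta_v]$. Now $v\le C\log(2+\Lambda+\widetilde\Lambda)$. Distinguishing whether or not $\widetilde\Lambda\le(2+\Lambda)^2$, and whether or not $\widetilde\Lambda\le\Lambda$, we get
$$
v\Theta_v\le C\big[1+\Lambda(\log_+\Lambda)^2+\widetilde\Lambda\log_+\widetilde\Lambda\big],
$$
which is integrable. Finally, $F_k\ge F_{k-u}$ gives $\sum_k b_k/F_k\le\sum_{u\ge0}(1+u)\gamma_u\sum_{i\ge0}\frac{1}{(1+i)F_i}$.
\end{proof}

Consequently, without the restriction $x\in\T_\alpha$, the left side of \eqref{green} is bounded by a constant.

We turn to the walk. The edge $\{\pa x,x\}$ has conductance $\ee^{-V(x)}$, so $R(x)$ is the resistance between $\pa\varnothing$ and $x$. Under $P_\omega$, the excursion $\ex_\varnothing$ visits $x$ with probability $1/R(x)$. Given that it does, the number of visits is geometric with mean $H(x)(1+\Lambda(x))$. Since $W_m\to0$, the walk is recurrent. Moreover,
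\begin{equation}\label{hit}
\p(X\hbox{ hits }\L_\lambda\hbox{ by time }\tau_j)\le j\,\E\sum_{x\in\L_\lambda}\frac1{R(x)}\le j\ee^{-\lambda}.
\end{equation}
The excursions from the root are i.i.d.\ under $P_\omega$, so $L_{\tau_j}(x)/j\to\ee^{-U(x)}$ a.s. Taking the better of the union bound and Kolmogorov's inequality, we get
\begin{equation}\label{cheb}
P_\omega\Big\{\max_{i\le j}\big[L_{\tau_i}(x)-i\ee^{-U(x)}\big]\ge r\Big\}\le\frac{2j}{R(x)}\min\Big(1,\frac{H(x)(1+\Lambda(x))}{r}\Big)^2,\qquad r>0 .
\end{equation}
Accordingly, put $\psi_k(x):=\frac{\ee^k}{R(x)}\min(1,\ee^{-k}H(x)(1+\Lambda(x)))^2$, and note that
\begin{equation}\label{psi}
\psi_k(x)\le\ee^{-U(x)},\qquad\E[\psi_k(x)\,|\,\F_{|x|}]\le C\ee^{-V(x)}\gamma_{u(x)} .
\end{equation}

Let $N_j(x)$ be the number of steps from $\pa x$ to $x$ up to time $\tau_j$. Then
$$
\tau_j=2\sum_{x\in\T}N_j(x),\qquad L_{\tau_j}(x)=N_j(x)+\sum_{\pa y=x}N_j(y),\qquad E_\omega N_j(x)=j\ee^{-V(x)}.
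$$
The strong Markov property and the independence of the environments in disjoint subtrees give the following {\it branching property} (see \cite{AR}). Under $\p$, given $\F_m$ and $(N_j(x),\,|x|\le m)$, the sequences of successive excursions of the walk in the subtrees rooted in generation $m$ are independent copies of the sequence of excursions from the root. The first $N_j(x)$ excursions at $x$ are those made before $\tau_j$. Hence $\sum_{|x|=m}N_j(x)$ is a $\p$-martingale in $m$, and Doob's inequality gives
\begin{equation}\label{doob}
\p(\|L_{\tau_j}\|\ge r)\le 2j/r .
\end{equation}

Started from $x$, the walk makes on average $R(x\wedge\pa y)\ee^{-V(y)}$ steps from $\pa y$ to $y\ne\varnothing$ before it reaches $\pa\varnothing$. Summing over ordered pairs of steps, we obtain
\begin{equation}\label{cov}
E_\omega[N_j(x)N_j(y)]\le2j\,\big(j-1+R(x\wedge y)\big)\,\ee^{-V(x)-V(y)} .
\end{equation}
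Let $H_j(x):=(j-1+R(x))\ee^{-V(x)}$. It satisfies \eqref{rec}, with $H_j(\varnothing)=j$. Put
$$
\Gamma_j(x):=H_j(x)+\sum_{z<x}H_j(z)(1+\Lambda(z)).
$$

\begin{lemma}\label{l:two}
Let $\L$ be a line. Let $G\subset\T$ be such that $\{x\in G\}$ depends only on the children of the strict ancestors of $x$ and on their potentials. Then
$$
\e\Big[\sum_{x\in G}N_j(x)\sum_{y\in\L}N_j(y)\Big]\le2j\,\E\sum_{x\in G}\ee^{-V(x)}\Gamma_j(x).
$$
\end{lemma}

\begin{proof}
With $z=x\wedge y$, the right side of \eqref{cov} is $2j\ee^{-V(x)}H_j(z)\ee^{V(z)-V(y)}$. Fix $x$, and condition on the children of its strict ancestors and on their potentials. The sum of $\ee^{V(z)-V(y)}$ over the $y\in\L$ with $x\wedge y=z$ has conditional mean at most $1+\Lambda(z)$ if $z<x$, and at most $1$ if $z=x$.
\end{proof}

\section{Proof of Theorem \ref{t:weak}}\label{s:weak}

We begin with two lemmas on the environment.

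\begin{lemma}\label{l:line}
Let $D(t):=\sum_{z\in\M_t\cap\T_\alpha}\varphi(\alpha+V(z))\ee^{-V(z)}$.

{\rm(i)} Along any sequence $t\uparrow\infty$, we have $D(t)\to D_\infty$ a.s.\ on $\Omega_\alpha$.

{\rm(ii)} For $s,t\ge1$, the terms of $D(t)$ with $V(z)>t+s$ have total expectation at most $C\,\E[\xi_1\min(\xi_1,t)\one_{\{\xi_1>s\}}]$.

{\rm(iii)} $\displaystyle\lim_{A\to\infty}\liminf_{k\to\infty}\P^*\Big(\#\{z\in\M_k:R(z)\le A\ee^k\}\ge\frac{\ee^k}{Ak}\Big)=1$.
\end{lemma}

\begin{proof}
(i) The line $\M_t$ is finite, and every vertex of sufficiently large generation descends from it. Apply the $L^1$ convergence of Fact~\ref{f:brw} in the subtrees rooted at $\M_t$. It shows that $D(t)$ is the conditional expectation of $D_\infty^{(\alpha)}$ given the environment up to $\M_t$. These $\sigma$-fields increase to $\sigma(\omega)$, so the martingale convergence theorem applies.

(ii) We claim that for $u\ge0$,
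\begin{equation}\label{G1}
\E\,\#\{i<\min(\kappa,\nu_t):\,t-S_i\in[u,u+1]\}\le C(1+u)/t .
\end{equation}
If $u+1\le t/2$, the interval is reached before $\kappa$ with probability at most $C/t$, and we apply Lemma~\ref{l:occ} to $S$. Otherwise it suffices to bound the left side by a constant. This bound holds because a unit interval at height $v$ above $-\alpha$ is reached before $\kappa$ with probability at most $C/(1+v)$, and then receives on average at most $C(1+v)$ visits before $\kappa$, by Lemma~\ref{l:occ} applied to $-S$.

Decomposing according to the last step, we bound the expectation in (ii) by
$$
C\sum_{0\le u\le t+\alpha}\frac{1+u}{t}\,\E\big[(t+\xi_1)\one_{\{\xi_1>u+s\}}\big]\le C\,\E\big[\xi_1\min(\xi_1,t)\one_{\{\xi_1>s\}}\big].
$$

(iii) By \eqref{G1}, $\E\sum_{i<\min(\kappa,\nu_k)}\ee^{S_i-k}\le C/k$. By Markov's inequality, the terms of $D(k)$ with $V(z)\le k+s$ and $R(\pa z)>\ee^{k+s}$ thus have total expectation at most $C\ee^{-s}(k+s)/k$. Remove these terms and those of (ii). For large $s$, the removed part is small in $L^1$, uniformly in $k\ge s$. Each remaining term is at most $C(k+s)\ee^{-k}$, and its vertex has $R(z)\le2\ee^{k+s}$. We conclude by (i) and the positivity of $D_\infty$.
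\end{proof}

\begin{lemma}\label{l:Y}
Let $Y(\lambda):=\sum_{x}\ee^{-V(x)}\one_{\{V^\#(x)\le\lambda\}}$. Then $Y(\lambda)/\lambda\to2D_\infty/\sigma^2$ a.s.\ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,\frac18)$ and $q\in(1,2)$. Let $\lambda$ run through the powers of $q$, and put $t:=\varepsilon\lambda$ and
$$
G:=\{x\in\T_\alpha:\,V^\#(x)\le\lambda,\ \overline V(x)>t\},\qquad Q_\lambda:=\frac1\lambda\sum_{x\in G}\ee^{-V(x)}.
$$
For $x\in G$, let
$$
g(x):=\frac1\lambda\,\E\Big[\sum_{y\in G,\,y\ge x}\ee^{V(x)-V(y)}\,\Big|\,\F_{|x|}\Big],\qquad d_x:=\sum_{\pa y=x}\ee^{-V(y)}g(y),
$$
with $g:=0$ outside $G$. By \eqref{time}, $g(x)\le C\min(\lambda,1+\alpha+V(x))$ on $G$, and all the sums below are integrable. For $x\in G$ we have $\ee^{-V(x)}g(x)=\lambda^{-1}\ee^{-V(x)}+\E[d_x|\F_{|x|}]$. Every vertex of $G\setminus\M_t$ has its parent in $G$. Summing over $G$ therefore gives
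\begin{equation}\label{mart}
Q_\lambda-\sum_{z\in\M_t}\ee^{-V(z)}g(z)=\sum_{x\in G}\big(d_x-\E[d_x|\F_{|x|}]\big).
\end{equation}
Split $d_x$ according to whether $d_x\le1$, and centre both parts. The centred small parts are orthogonal. Use Chebyshev's inequality for them and Markov's inequality for the large parts. For fixed $\delta>0$, the probability that \eqref{mart} exceeds $\delta$ in absolute value is then at most $C\,\E\sum_{x\in G}\min(d_x,d_x^2)$. If $\lfloor\alpha+V(x)\rfloor=u$, then $d_x\le C\ee^{-V(x)}\Theta_u(x)$. So this probability is at most
$$
C\sum_{u\ge0}\beta_u\,\E\,\#\{\nu_t\le i<\kappa:\,S_i^\#\le\lambda,\ \lfloor\alpha+S_i\rfloor=u\}\le C\sum_{u\ge0}\beta_u\frac{\min(1+u,\lambda)}{\max(1+u,\lambda)}.
$$
For the last inequality, note that a first such $i$ exists with probability at most $C/\max(1+u,\lambda)$. The later ones occur before $S$ goes below $\max(-\alpha,u-\alpha-\lambda)$, and Lemma~\ref{l:occ} applies. The bound is summable over the powers of $q$, by Lemma~\ref{l:mom}. Hence \eqref{mart} tends to $0$ a.s.

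By Lemma~\ref{l:line}(ii), the vertices $z\in\M_t$ with $V(z)>2t$ contribute at most $Ct\,\E[\xi_1\one_{\{\xi_1>t\}}]$ in expectation, both to $D(t)$ and to the sum over $\M_t$ in \eqref{mart}. This too is summable over the powers of $q$, so these vertices may be ignored.

Let $z\in\M_t\cap\T_\alpha$ have $v:=V(z)\le2t$. Then $v=\overline V(z)$, and $z\in G$ for large $\lambda$. So $\lambda g(z)$ is the expected time until $S$, started at $v$, goes below $-\alpha$ or falls by more than $\lambda$ from its maximum. For standard Brownian motion killed at $0$, the corresponding expected time is $v(\lambda-v)+\frac v\lambda\lambda^2$, as one sees by stopping first at the exit from $(0,\lambda)$. By Donsker's theorem, with uniform integrability from \eqref{time},
$$
g(z)=\frac{v}{\sigma^2}\Big(2-\frac v\lambda+o(1)\Big),\qquad\hbox{uniformly in }v\in[t,2t].
$$
By Lemma~\ref{l:line}(i), a.s.\ on $\Omega_\alpha$, all limit points of $Q_\lambda$ lie in $[(1-\varepsilon)y,\,y]$, where $y:=2D_\infty/\sigma^2$.

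On $\Omega_\alpha$ we have $\lambda Q_\lambda\le Y(\lambda)\le\lambda Q_\lambda+Y(\varepsilon\lambda+\alpha)$. The function $Y$ is finite and non-decreasing, so for real $\lambda\to\infty$,
$$
\Big(\frac{1-\varepsilon}{q}y-o(1)\Big)\lambda\le Y(\lambda)\le(qy+o(1))\lambda+Y(4\varepsilon\lambda).
$$
Iterating the upper bound gives $\limsup Y(\lambda)/\lambda\le qy/(1-4\varepsilon)$. Let $q\downarrow1$ and $\varepsilon\downarrow0$.
\end{proof}

\begin{lemma}\label{l:tau}
We have $\liminf_{j\to\infty}\frac{\tau_j}{j\log j}\ge\frac1\varrho$, $\p^*$-a.s. For $\P^*$-almost every $\omega$, $\frac{\tau_j}{j\log j}\to\frac1\varrho$ in $P_\omega$-probability.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$, let $\lambda$ run through the powers of $1+\varepsilon$, and put
$$
G:=\{x:\,V^\#(x)\le\lambda,\ |x|\le\lambda^3,\ \Lambda(z)\le\ee^{\varepsilon\lambda}\hbox{ for all }z<x\},\qquad Y'(\lambda):=\sum_{x\in G}\ee^{-V(x)}.
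$$
Apply \eqref{time} before and after an ancestor with a large value of $\Lambda$. This gives
$$
\frac1\lambda\,\E\big[(Y(\lambda)-Y'(\lambda))\one_{\Omega_\alpha}\big]\le C\lambda\ee^{-c\lambda}+C\lambda^2\,\P(\log\Lambda_1>\varepsilon\lambda),
$$
which is summable. So $2Y'(\lambda)\sim\lambda/\varrho$, $\P^*$-a.s.

On $G$ we have $\Gamma_1\le C\lambda^6\ee^{(1+\varepsilon)\lambda}$. Lemma~\ref{l:two}, applied to each generation up to $\lambda^3$, gives $\e[(\sum_{x\in G}N_1(x))^2]\le C\lambda^{12}\ee^{(1+\varepsilon)\lambda}$. Given $j$, take the largest $\lambda$ in our sequence with $(1+2\varepsilon)\lambda\le\log j$. By Chebyshev's inequality under $P_\omega$,
$$
\p\{\tau_j<2j(Y'(\lambda)-1)\}\le C\lambda^{12}\ee^{(1+\varepsilon)\lambda}/j\le Cj^{-c}.
$$
Apply the Borel--Cantelli lemma along $j=\lfloor(1+\varepsilon)^i\rfloor$, use monotonicity, and let $\varepsilon\downarrow0$. This proves the first assertion.

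Now let $\lambda:=(1+\varepsilon)\log j$ and $\tau_j':=2\sum_{x<\L_\lambda}N_j(x)$. By \eqref{hit}, the walk hits $\L_\lambda$ by time $\tau_{2j}$ with probability at most $2j^{-\varepsilon}$. This is summable along the powers of $2$, so a.s.\ $\tau_j=\tau'_j$ for all large $j$. Moreover, $E_\omega\tau'_j\le2jY(\lambda)\sim(1+\varepsilon)\varrho^{-1}j\log j$. Together with the first assertion, this yields
$$
\limsup_{j\to\infty}E_\omega\Big[\Big(\frac{\tau_j'}{j\log j}-\frac1\varrho\Big)_+\Big]\le\frac\varepsilon\varrho .
$$
As $\varepsilon$ is arbitrary, the second assertion follows.
\end{proof}

\begin{lemma}\label{l:Psi}
Let $\Psi_k:=\sum_{x\in\T_\alpha,\,x\le\L_k}\psi_k(x)$. On $\Omega_\alpha$, for $j,k\ge1$,
\begin{equation}\label{unif}
P_\omega\Big\{\max_{i\le j}\,\sup_{x\in\T}\big[L_{\tau_i}(x)-i\ee^{-U(x)}\big]>\ee^k\Big\}\le2j\ee^{-k}\Psi_k .
\end{equation}
Moreover, $\E\Psi_k\le Cb_k$, and $\Psi_k\to0$ a.s.
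\end{lemma}

\begin{proof}
For \eqref{unif}, sum \eqref{cheb} over $x<\L_k$, and the hitting bounds $j/R(x)=j\ee^{-k}\psi_k(x)$ over $x\in\L_k$. The bound on $\E\Psi_k$ follows from \eqref{psi} and \eqref{green}.

Let $\Psi_{k,m}$ be the contribution of generation $m$ to $\Psi_k$. It is $\F_{m+1}$-measurable. By \eqref{psi} and Lemmas~\ref{l:occ} and \ref{l:mom},
$$
\Psi_{k,m}\le W_m+W_{m+1},\qquad\E\Big[\sum_{i>m}\Psi_{k,i}\,\Big|\,\F_{m+1}\Big]\le CW_{m+1}.
$$
Expanding the square, we deduce that
$$
\E\Big[\Big(\sum_m\Psi_{k,m}\one_{\{W_m+W_{m+1}\le k^{-1/8}\}}\Big)^2\Big]\le Ck^{-1/8}b_k,
$$
which is summable by Lemma~\ref{l:mom}. The part of $W_m$ coming from $\T_\alpha$ is a supermartingale with mean at most $Cm^{-1/2}$. The maximal inequality along the powers of $2$ shows that $W_m=O(m^{-1/3})$ a.s. Hence $\sum_{m>\sqrt k}\Psi_{k,m}\to0$ a.s.

Consider now $|x|\le\sqrt k$. If $x<\L_{k/2}$, then by \eqref{H2},
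$$
\E[\psi_k(x)|\F_{|x|}]\le\ee^{-V(x)}\,\E\big[(1+\Lambda)\min(1,\ee^{-k/2}(1+\Lambda))\big]\le Ck^{-2}\ee^{-V(x)}.
$$
By Lemma~\ref{l:occ}, the other vertices contribute at most $C\,\P(\theta_{k/2}\le\sqrt k)$ in expectation, and this is $O(k^{-3/2})$ by Kolmogorov's inequality. So $\E\sum_{m\le\sqrt k}\Psi_{k,m}\le Ck^{-3/2}$, which is summable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:weak}]
Fix a typical $\omega$. Take $k=\lfloor\log(\varepsilon j)\rfloor$ in \eqref{unif}, with $\varepsilon>0$ arbitrary. This controls the upper deviations of $L_{\tau_j}/j$ from $\ee^{-U}$, uniformly on $\T$. The lower deviations are controlled by the law of large numbers, because $\ee^{-U}$ vanishes at infinity. So $\|L_{\tau_j}/j-\ee^{-U}\|\to0$ in $P_\omega$-probability.

By Lemma~\ref{l:tau}, $P_\omega(\tau_{j^-}\le n\le\tau_{j^+})\to1$ for $j^\pm:=\lfloor(1\pm\varepsilon)\varrho n/\log n\rfloor$. The first assertion follows by monotonicity of the local times. The second follows from the first, since
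\begin{equation}\label{gap}
\|\ell_n-\ell\|<\tfrac12\Big(\|\ell\|-\sup_{x\notin\Um}\ell(x)\Big)\quad\Longrightarrow\quad\A_n\subset\Um,
\end{equation}
and the quantity in parentheses is positive.
\end{proof}

\section{Proof of Proposition \ref{p:trials}}\label{s:trials}

Let $M_k$ be the number of $z\in\M_k$ satisfying \eqref{trial}. We first show that for $K$ large enough,
\begin{equation}\label{many}
\liminf_{k\to\infty}\p^*(M_k\ge\ee^{k-K}/k)\ge1-\delta .
\end{equation}
By Lemma~\ref{l:line}(iii), we can choose $A$ such that, for large $k$, with $\P^*$-probability at least $1-\delta/2$, at least $\ee^k/(Ak)$ vertices of $\M_k$ have $R(z)\le A\ee^k$. They also have $R(z)>\ee^k$. Each of them violates the first condition in \eqref{trial} with quenched probability at most $2\ee^{-K}+\exp(-\ee^K/A)$. By Markov's inequality, the probability that more than half of them violate it is at most twice this number.

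The first condition implies the other two unless $\tau_{j_{k+K}}>k\ee^{k+2K}$ or $\|L_{\tau_{j_{k+K}}}\|>\ee^{k+2K}$. By Lemma~\ref{l:tau} and \eqref{doob}, the upper limit in $k$ of the $\p^*$-probability of these events tends to $0$ as $K\to\infty$. This proves \eqref{many}.

Restrict $k$ to a residue class modulo $2K$ along which $v_k:=w_k\min(1,\ee^k\pi_k/k)$ is not summable. We use a classical argument, usually associated with Jeulin's lemma. If, for some finite $s$, the event $B:=\{\sum_kv_k\one_{\{M_k\ge\ee^{k-K}/k\}}\le s\}$ had $\p^*(B)>\delta$, then \eqref{many} would give $s\ge\sum_kv_k\,\p^*(B,\,M_k\ge\ee^{k-K}/k)=\infty$. Therefore
\begin{equation}\label{jeulin}
\p^*\Big(\sum_kw_k\min(1,\pi_kM_k)=\infty\Big)\ge1-\delta .
\end{equation}

For each $k$ in the class, inspect the excursions $\ex_z$ of the vertices counted by $M_k$ in chronological order, and stop after the first one that belongs to $E_k$. Let $M'_k$ be the number inspected. The time windows $(\tau_{j_{k-K}},\tau_{j_{k+K}})$ are disjoint, and no vertex of $\M_k$ is an ancestor of another. So each inspected excursion ends before the next one begins.

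The starting times of the inspected excursions are stopping times for the filtration generated by $(X_n,V(X_n))$. At time $T_z$, nothing is known about the environment in the subtree of $z$. Hence, under $\p$, each inspection in window $k$ succeeds with conditional probability $\pi_k$. By L\'evy's conditional Borel--Cantelli lemma for bounded variables, almost surely,
$$
\sum_kw_k\one_{B_k}<\infty\quad\Longrightarrow\quad\sum_kw_k\pi_kM'_k<\infty .
$$
Since $\min(1,\pi_kM_k)\le\one_{B_k}+\pi_kM_k'$, the proposition follows from \eqref{jeulin}.\qed

\section{Proof of Theorem \ref{t:local}}\label{s:local}

We need a deviation bound of the right order for the return times, and a supply of long excursions.

\begin{lemma}\label{l:dev}
For $j,k\ge1$,
$$
\p\Big(\Omega_\alpha,\ \max_{i\le j}[\tau_i-2iY(k)]>k\ee^k\Big)\le Cj\ee^{-k}b_k,\qquad\p(\tau_1>k\ee^k)\le C\ee^{-k}.
$$
\end{lemma}

\begin{proof}
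Call $x$ {\it tame} if $h(x)\le k$ and $\Theta_{u(x)}(x)\le\ee^{u(x)}$. Let $G$ be the set of $x\in\T_\alpha$ whose strict ancestors are all tame, and let $G^\circ$ be the set of tame vertices of $G$. By \eqref{rec}, the children of a tame vertex satisfy $h\le k$, so $x<\L_k$ for all $x\in G$. By \eqref{green},
$$
\Sigma:=\sum_{x\in G}\frac{\min(1,\ee^{-u(x)}\Theta_{u(x)}(x))^2}{R(x)}\qquad\hbox{satisfies}\qquad\E\Sigma\le C\ee^{-k}b_k .
$$
The walk hits $G\setminus G^\circ$ by time $\tau_j$ with quenched probability at most $j\Sigma$. If it does not, and $\Omega_\alpha$ holds, then $\tau_i=\tau_i^\circ:=2\sum_{x\in G^\circ}N_i(x)$ for all $i\le j$. Under $P_\omega$, the process $\tau^\circ$ has i.i.d.\ increments, with mean at most $2Y(k)$.

To bound their second moment, let $z\in G^\circ$ and let $w$ be a child of $z$. Along a path from $w$ that stays in $G^\circ$, the potential stays above $V(w)-(k-h(w))$ and never falls by more than $k$. Also, $k-h(w)\le k-h(z)+V(w)-V(z)$. So by \eqref{time},
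$$
\E\Big[\sum_{x\in G^\circ,\,x\ge w}\ee^{-V(x)}\,\Big|\,\F_{|w|}\Big]\le Ck\ee^{-V(w)}\big(1+u(z)+[V(w)-V(z)]_+\big).
$$
The sum of these bounds over $w$, with $\ee^{-V(z)}$ added, is at most $Ck\ee^{-V(z)}\Theta_{u(z)}(z)$. The subtrees of distinct children are conditionally independent. Grouping the pairs $(x,y)$ in \eqref{cov} by $z=x\wedge y$, we get
$$
\e[(\tau_1^\circ)^2]\le Ck^2\,\E\sum_{z\in G^\circ}\frac{H(z)^2\,\Theta_{u(z)}(z)^2}{R(z)}\le Ck^2\ee^{2k}\,\E\Sigma .
$$
Kolmogorov's inequality gives the first bound. For the second, replace $\T_\alpha$ by $\T$, so that $\E\Sigma\le C\ee^{-k}$, and apply Markov's inequality to $(\tau_1^\circ)^2$.
\end{proof}

\begin{lemma}\label{l:trap}
For $1\le j\le r$, we have $\p(\max_xN_j(x)\ge r)\ge cj/r$.
\end{lemma}

\begin{proof}
Let $\L$ be the line where $H_j>4r$ first holds, and let $G:=\{x\in\L:\Gamma_j(x)\le Ar\}$. Since $\liminf S_i=-\infty$, we have $\E\sum_{x\in\L}\ee^{-V(x)}=1$. By \eqref{rec}, $\Gamma_j(x)\le2\sum_{z<x}H_j(z)(1+\Lambda(z))$ on $\L$. Lemma~\ref{l:occ}, applied to the process corresponding to $\log H_j$, gives
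$$
\E\sum_{x\in\L\setminus G}\ee^{-V(x)}\le C\sum_{u\ge0}(1+u)\,\E\min\Big(1,\frac{8\ee^{-u}(1+\Lambda_1)}{A}\Big).
$$
The right side does not depend on $j$ or $r$, and tends to $0$ as $A\to\infty$ because $\E(\log_+\Lambda_1)^2<\infty$. Fix $A$ such that it is at most $\frac12$.

Let $M:=\sum_{x\in G}N_j(x)\one_{\{N_j(x)\ge r\}}$. For $x\in\L$,
$$
E_\omega\big[N_j(x)\one_{\{N_j(x)<r\}}\big]\le r\min\Big(1,\frac j{R(x)}\Big)\le\frac{2rj\ee^{-V(x)}}{H_j(x)}\le\frac12\,E_\omega N_j(x).
$$
So $\e M\ge j/4$, while $\e M^2\le2Ajr$ by Lemma~\ref{l:two}. Hence $\p(M>0)\ge j/(32Ar)$.
\end{proof}

\begin{lemma}\label{l:long}
There are $c_1,c_2>0$ with the following property. Let $E(r)$ be the set of excursions of length at most $c_2r\log r$ in which some vertex receives $r$ visits before the last $c_1r\log r$ instants. Then $\p(\ex_\varnothing\in E(r))\ge c/r$ for all large integers $r$.
\end{lemma}

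\begin{proof}
By Lemma~\ref{l:trap}, with probability at least $c/r$ some $x$ has $N_1(x)\ge2r$. Choose the first such $x$ in the first generation containing one. By the branching property, the excursions at $x$ numbered $r+1,\dots,2r$ have a total length distributed as $\tau_r$. For small $c_1$, this exceeds $c_1r\log r$ with probability bounded below, by Lemma~\ref{l:tau}. These excursions take place within $\ex_\varnothing$, after $r$ visits to $x$. Finally, by Lemma~\ref{l:dev}, $\limsup_r r\,\p(\tau_1>c_2r\log r)$ tends to $0$ as $c_2\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
Define $j(n)$ by $\tau_{j(n)}\le n<\tau_{j(n)+1}$, and put $\varrho_n:=j(n)\log n/n$. By the law of large numbers and Lemma~\ref{l:tau}, $\p^*$-a.s.,
\begin{equation}\label{ratio}
\ell_n(x)\sim\varrho_n\ee^{-U(x)}\quad\hbox{for all }x\in\T,\qquad\limsup_{n\to\infty}\varrho_n\le\varrho .
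\end{equation}
By Theorem~\ref{t:weak}, $\varrho_n\to\varrho$ a.s.\ along a subsequence. This proves that $\limsup_n\ell_n(x)=\ell(x)$.

\smallskip
{\it Part (i).} Let $\mathcal E(j,k)$ be the event that for all $i\le j$ and all $x\in\T$,
$$
\tau_i\le2iY(k)+k\ee^k,\qquad L_{\tau_i}(x)\le i\ee^{-U(x)}+\ee^k .
$$
By Lemmas~\ref{l:Psi} and \ref{l:dev}, $\p(\Omega_\alpha\setminus\mathcal E(j,k))\le Cj\ee^{-k}b_k$.

Let $F_k:=\min(1+k,f(\ee^k))$. Then $\sum_k1/(kF_k)<\infty$, and $F_k\to\infty$. By Lemma~\ref{l:mom}, a.s.\ $\mathcal E(\lfloor\ee^k/F_k\rfloor,k)$ holds for all large $k$. With Lemma~\ref{l:Y}, this gives $\tau_{\lfloor\ee^k/F_k\rfloor}\le2k\ee^k$ for all large $k$. Given $n$, take the largest $k$ with $2k\ee^k\le n$. Then $j(n)\ge\lfloor\ee^k/F_k\rfloor$ and $F_k\le f(n)$, so $\liminf_nf(n)\varrho_n\ge1/(2\ee)$. The same holds for every positive multiple of $f$. Hence $f(n)\varrho_n\to\infty$, which is the first assertion. For later use, the choice $f(t)=1+\log t$ shows that
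\begin{equation}\label{crude}
\tau_j=o(j(\log j)^2),\qquad\p^*\hbox{-a.s.}
\end{equation}

For the series, fix an integer $p\ge1$. Put $\mathcal E_k:=\mathcal E(j_{k+p},k-p)$ and $k(n):=\lfloor\log(n/\log n)\rfloor$. We have $\sum_{n:\,k(n)=k}\frac1{nf(n)}\le C/f(\ee^k)$. So by Lemma~\ref{l:mom}, the sum of $\frac1{nf(n)}$ over the $n$ for which $\mathcal E_{k(n)}$ fails is a.s.\ finite.

Suppose that $\ee^{p-1}>\varrho$, and let $n\to\infty$ through the other integers. By \eqref{ratio}, eventually $j(n)+1\le j_{k(n)+p}$. Using the two inequalities of $\mathcal E_{k(n)}$ at $i=j(n)+1$, and Lemma~\ref{l:Y}, we obtain
$$
1\le\frac{\varrho_n}\varrho+\ee^{-p}+o(1),\qquad\sup_{x\in\T}[\ell_n(x)-\ell(x)]\le\ee^{-p}+o(1).
$$
Since $\ell$ vanishes at infinity, \eqref{ratio} now gives $\|\ell_n-\ell\|\le(1+\|\ell\|)\ee^{-p}+o(1)$. As $p$ is arbitrary, this and \eqref{gap} prove (i).

\smallskip
{\it Part (ii).} Let $F_k:=\max(1,f(\ee^{2k}))$, so that $\sum_k1/(kF_k)=\infty$. Fix $\delta>0$, take $K$ from Proposition~\ref{p:trials}, and let $A\ge2\ee^{2K}$. By Lemma~\ref{l:long}, the proposition applies to $E_k:=E(r_k)$ in each of the two cases
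$$
\hbox{(a)}\quad r_k:=\lceil AF_k\ee^k\rceil,\ \ w_k:=1;\qquad\qquad\hbox{(b)}\quad r_k:=\lceil A\ee^k\rceil,\ \ w_k:=1/F_k .
$$
Suppose that $k$ is large and that $B_k$ is realized by a vertex $z$. Let $\mathcal N_k$ be the set of the last $\lfloor\frac{c_1}2r_k\log r_k\rfloor$ instants of $\ex_z$. For $n\in\mathcal N_k$ we have $\frac{c_1}2kr_k\le n<\tau_{j_{k+K}}\le\ee^{2k}$, by \eqref{crude}. Therefore
\begin{equation}\label{small}
f(n)\le F_k,\qquad\varrho_n\le\frac{4\ee^{k+K}}{c_1r_k}.
\end{equation}
At such a time $n$, some vertex has local time at least $r_k$, while those outside the subtree of $z$ have local time at most $\ee^{k+2K}+1<r_k$. So $\A_n$ lies in this subtree, which is disjoint from $\Um$ for large $k$.

In case (a), \eqref{small} shows that $\liminf_nf(n)\varrho_n\le4\ee^K/(c_1A)$ with probability at least $1-\delta$.

In case (b), every $n\in\mathcal N_k$ has $\varrho_n\le4\ee^K/(c_1A)$. By \eqref{trial}, it also satisfies $n\le(1+c_2)r_k\log r_k$. So $\sum_{n\in\mathcal N_k}\frac1{nf(n)}\ge c/F_k$, and each $n$ belongs to a bounded number of the sets $\mathcal N_k$. Hence $\frac1{nf(n)}$ has an infinite sum over their union with probability at least $1-\delta$.

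Let $A\to\infty$ and then $\delta\to0$. In view of \eqref{ratio}, both assertions of (ii) follow.
\end{proof}

\section{Proof of Theorem \ref{t:fav} and Corollary \ref{c:lil}}\label{s:fav}

The constant comes from the probability that $S$ avoids a fall of height $k$ for a long time. Put
$$
\mu_s:=\frac{\pi^2}8\sigma^2(s),\qquad\zeta:=|\xi_1|+\log_+\Lambda_1,\qquad\eta_k:=\big(\E\min(\zeta^3/k,\,k\zeta)\big)^{1/5}.
$$
Since $0<\E\zeta^2<\infty$,
\begin{equation}\label{eta}
\eta_k\to0,\qquad\eta_k\ge ck^{-1/5},\qquad\sum_k\eta_k^5/k\le C\,\E\zeta^2<\infty .
\end{equation}

\begin{lemma}\label{l:small}
For all large $k$ and all $m\ge0$,
\begin{align}
\P(S_m^\#\le k)&\le C\exp\big(-(\mu_k-C\eta_k)m/k^2\big),\label{up}\\
\P\Big(S_m^\#\le(1-2\eta_k)k,\ \max_{1\le i\le m}\Lambda_i\le\ee^{\eta_kk}\Big)&\ge\exp\big(-(\mu_k+C\eta_k)m/k^2\big).\label{low}
\end{align}
\end{lemma}

\begin{proof}
Write $\eta:=\eta_k$. The chain $\Delta_i:=\overline S_i-S_i$ satisfies $\Delta_{i+1}=(\Delta_i-\xi_{i+1})_+$. By Markov's inequality, $\P(\zeta>\eta k)\le\eta^2/k^2$. For $w\in[1/k,2/k]$,
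$$
\big|\ee^{\mathrm iw\xi_1}-1-\mathrm iw\xi_1+\tfrac12w^2\xi_1^2\one_{\{|\xi_1|\le k\}}\big|\le C\min(\zeta^3/k^3,\zeta/k).
$$
So, with $b:=\frac12w^2\sigma^2(k)$, uniformly in $w\in[1/k,2/k]$ and $y\in\mathbb R$,
\begin{equation}\label{cos}
\E\big[\cos(w(y-\xi_1))\one_{\{\zeta\le\eta k\}}\big]=(1-b)\cos(wy)+O(\eta^2/k^2).
\end{equation}
For both choices of $w$ below, $b=(\mu_k+O(\eta))/k^2$.

For \eqref{up}, take $w:=\frac{\pi}{2(1+2\eta)k}$ and $\phi(y):=\cos(w(y+\eta k))$. This function is non-negative and decreasing on $[-\eta k,(1+\eta)k]$. For $y\in[0,k]$ it satisfies $\phi(y)\ge c(\eta+1-y/k)$. So \eqref{cos} gives, for $y\in[0,k]$,
$$
\E\big[\phi((y-\xi_1)_+)\one_{\{y-\xi_1\le k\}}\big]\le(1-b)\phi(y)+C\eta^2/k^2\le(1-b+C\eta/k^2)\,\phi(y).
$$
We may assume that $m\ge k^2$. Iterate this inequality over the first $m-k^2$ steps. From $y$, the chain stays in $[0,k]$ for the last $k^2$ steps with probability at most $C(1+k-y)/k\le C\phi(y)$, by Fact~\ref{f:rw}. This proves \eqref{up}.

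For \eqref{low}, take $\lambda:=(1-2\eta)k$, $w:=\arccos(-\eta)/\lambda$ and $\phi(y):=\eta+\cos(wy)$. This function is maximal at $0$, non-negative on $[0,\lambda]$, and non-positive on $[\lambda,\lambda+\eta k]$. So \eqref{cos} gives, for $y\in[0,\lambda]$ and large $k$,
$$
\E\big[\phi((y-\xi_1)_+)\one_{\{y-\xi_1\le\lambda,\ \zeta\le\eta k\}}\big]\ge(1-b)\phi(y)+b\eta-C\eta^2/k^2\ge(1-b)\phi(y).
$$
Iterating from $y=0$, we see that the probability in \eqref{low} is at least $(1-b)^m$.
\end{proof}

The errors $\eta_k$ do not affect the test.

\begin{lemma}\label{l:series}
For $s>0$ and $A\in\mathbb R$, let $q_k(s,A):=\exp(-(\mu_k+A\eta_k)\,a(\ee^{sk}))$. Then $\sum_kq_k(s,A)/k<\infty$ if and only if $J(a)<\infty$.
\end{lemma}

\begin{proof}
Let $q_k':=\exp(-\mu_{sk}\,a(\ee^{sk}))$. By monotonicity and a change of variables, $\sum_kq_k'/k<\infty$ if and only if $J(a)<\infty$. We have $|\mu_{sk}-\mu_k|\le C\eta_k^5$. If $\eta_ka(\ee^{sk})\le1$, then $q_k(s,A)$ and $q'_k$ are within a constant factor of each other. Otherwise, for large $k$, both are at most $\ee^{-c/\eta_k}\le C\eta_k^5$. By \eqref{eta}, such $k$ make a finite contribution to both series.
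\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fav}(i)]
As $J(a)<\infty$, the function $a$ tends to infinity. For large $k$, put $j:=j_k$ and $m:=\lfloor(k-1)^2a(\ee^{k-1})\rfloor\ge2k^2$. Call $x$ {\it heavy} if
$$
|x|>m,\qquad L_{\tau_j}(x)\ge j/3,\qquad\ee^{-U(x)}\le1/6 .
$$
Suppose that $n$ is large, $x\in\A_n$ and $|x|>a(n)(\log n)^2$. Define $k$ by $\ee^{k-1}\le L_n(x)<\ee^k$; by recurrence, $k$ is large. Then $n\ge\ee^{k-1}$, so $|x|>m$. Also $L_n(\varnothing)<j$, so $n<\tau_j$. Hence $x$ is heavy. It thus suffices to show that the probability that $\Omega_\alpha$ holds and a heavy vertex exists is summable in $k$.

By \eqref{cheb}, $P_\omega(x\hbox{ is heavy})\le C\psi_k(x)$. By Fact~\ref{f:rw} and \eqref{up},
$$
p_k:=\P\big(\min(\theta_k,\kappa)>m-k^2\big)\le\P(\underline S_{k^2}\ge-\alpha)\,\P(S^\#_{m-2k^2}\le k)\le\frac Ck\,q_k(\tfrac12,-C),
$$
which is summable by Lemma~\ref{l:series}. Let $k':=k+2\log k$. If $\Omega_\alpha$ holds and a heavy vertex exists, then one of the following four events occurs.

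\smallskip
(1) The walk hits $\L_{k'}$ by time $\tau_j$. By \eqref{hit}, this has probability at most $2/k^2$.

\smallskip
(2) By time $\tau_j$, the walk hits a vertex $x\in\L_k\cap\T_\alpha$ with $|x|>m-k^2$. Since $j/R(x)\le2\ee^{-V(x)}$ on $\L_k$, this has probability at most $2p_k$.

\smallskip
(3) Some heavy $x\in\T_\alpha$ satisfies $x<\L_k$. By \eqref{psi} and Lemma~\ref{l:occ} at time $m$, this has probability at most $Cp_k\sum_{u\ge0}(1+u)\gamma_u\le Cp_k$.

\smallskip
(4) Some heavy $x\in\T_\alpha$ satisfies $x<\L_{k'}$, and has an ancestor in $\L_k$ at least $k^2$ generations before it. In the many-to-one formula this requires $\theta_k<\kappa$, and that $S$ stay above $S_{\theta_k}-2\log k$ during the next $k^2$ steps. By \eqref{reach}, Fact~\ref{f:rw}, \eqref{psi} and Lemma~\ref{l:occ} at time $\theta_k+k^2$, the probability is at most
$$
C\,\frac1k\,\frac{\log k}{k}\sum_{u\in\mathbb Z}(1+|u|+\log k)\gamma_u\le C\,\frac{(\log k)^2}{k^2}.
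$$
All four bounds are summable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fav}(ii)]
Fix $\delta>0$, and take $K$ from Proposition~\ref{p:trials}. For large $k$, put
$$
r:=\lceil2\ee^{k+2K}\rceil,\qquad m:=\lfloor(1+\eta_k)^2k^2a(\ee^{2k})\rfloor+1 .
$$
Let $E_k$ be the set of excursions that visit some vertex at least $r$ times, but visit each vertex of generation less than $m$ at most $r/2$ times. We claim that for large $k$ with $m\le k^3$,
\begin{equation}\label{pi}
\pi_k=\p(\ex_\varnothing\in E_k)\ge c\,\ee^{-k}q_k(2,C).
\end{equation}

Let $Z_i:=\sum_{|x|=i}N_1(x)$ and $B:=\{\max_{i\le m}Z_i\le r/4\}$. On $B$, every $x$ with $|x|<m$ has $L_{\tau_1}(x)\le r/2$. Condition on $\F_m$ and $(N_1(x),|x|\le m)$. By the branching property and Lemma~\ref{l:trap}, on $B$, some vertex has $N_1\ge r$ with conditional probability at least $1-\ee^{-cZ_m/r}$. Hence
$$
\pi_k\ge\frac cr\,\e[Z_m\one_B].
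$$
Define
$$
G:=\{x:\,|x|=m,\ V^\#(x)\le(1-2\eta_k)k,\ \Lambda(z)\le\ee^{\eta_kk}\hbox{ for all }z<x\},\qquad Z^G:=\sum_{x\in G}N_1(x).
$$
By \eqref{low}, $\e Z^G\ge c\,q_k(2,C)$. On $G$ we have $\Gamma_1\le2(m+1)^2\ee^{(1-\eta_k)k}$. So by Lemma~\ref{l:two},
$$
\e[Z^G\one_{B^c}]\le\frac4r\sum_{i=0}^m\e[Z^GZ_i]\le16(m+1)^3\ee^{-\eta_kk}\,\e Z^G\le\frac12\,\e Z^G,
$$
where we used $m\le k^3$ and \eqref{eta}. Since $Z_m\ge Z^G$, this proves \eqref{pi}.

When $m>k^3$, we have $q_k(2,C)\le\ee^{-ck}$. So Lemma~\ref{l:series} and \eqref{pi} give $\sum_k\min(1,\ee^k\pi_k/k)=\infty$. By Proposition~\ref{p:trials} with $w_k=1$, the event $B_k$ occurs infinitely often with probability at least $1-\delta$.

Let $k$ be large, let $z$ realize $B_k$, and let $n$ be the last instant of $\ex_z$. At time $n$, some vertex has local time at least $r$. The vertices outside the subtree of $z$ have local time at most $\ee^{k+2K}+1<r$. This subtree was not visited before $T_z$, so its vertices of generation less than $|z|+m$ have local time at most $r/2$. Hence $|x|\ge m$ for all $x\in\A_n$. Finally, $n<\tau_{j_{k+K}}\le k^3\ee^k$ by \eqref{crude}, so $\log n\le(1+\eta_k)k\le2k$ by \eqref{eta}. Thus $m>a(n)(\log n)^2$. Since $\delta$ is arbitrary, (ii) is proved.
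\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:fav}, and proof of Corollary \ref{c:lil}]
Take $a(t)=A\log\log\log t$ for large $t$. After the substitution $s=\log t$, the tail of $J(a)$ becomes
$$
\int^\infty\frac{\mathrm ds}{s(\log s)^{A\mu_s}} .
$$
Since $\mu_s\to\pi^2\sigma^2/8$, this converges for $A>8/(\pi^2\sigma^2)$ and diverges for $A<8/(\pi^2\sigma^2)$. Corollary~\ref{c:lil} follows from parts (i) and (ii).

Now let $a$ be general, and fix $A>8/(\pi^2\sigma^2)$. The large $t$ with $a(t)>A\log\log\log t$ make a finite contribution to $J(a)$, whether or not the variance is truncated. If $\sigma^2-\sigma^2(s)=O(1/\log\log s)$, then for the other large $t$ the two integrands are within a constant factor of each other. This proves the last assertion of Theorem~\ref{t:fav}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} A\"id\'ekon, E. (2013). Convergence in law of the minimum of a branching random walk. {\it Ann. Probab.} {\bf 41}, 1362--1426.

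\bibitem{AR} A\"id\'ekon, E. and de Raph\'elis, L. (2017). Scaling limit of the recurrent biased random walk on a Galton--Watson tree. {\it Probab. Theory Related Fields} {\bf 169}, 643--666.

\bibitem{BG} Bass, R.F. and Griffin, P.S. (1985). The most visited site of Brownian motion and simple random walk. {\it Z. Wahrsch. Verw. Gebiete} {\bf 70}, 417--436.

\bibitem{BK} Biggins, J.D. and Kyprianou, A.E. (2004). Measure change in multitype branching. {\it Adv. Appl. Probab.} {\bf 36}, 544--581.

\bibitem{CRH} Chen, D., de Raph\'elis, L. and Hu, Y. (2018). Favorite sites of randomly biased walks on a supercritical Galton--Watson tree. {\it Stochastic Process. Appl.} {\bf 128}, 1525--1557.

\bibitem{C} Chen, X. (2015). A necessary and sufficient condition for the nontrivial limit of the derivative martingale in a branching random walk. {\it Adv. Appl. Probab.} {\bf 47}, 741--760.

\bibitem{Cheavy} Chen, X. (2020). Heavy range of the randomly biased walk on Galton--Watson trees in the slow movement regime. arXiv:2009.13866.

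\bibitem{CR} Chen, X. and de Raph\'elis, L. (2020). Maximal local time of randomly biased random walks on a Galton--Watson tree. arXiv:2009.13816.

\bibitem{ER} Erd\H os, P. and R\'ev\'esz, P. (1984). On the favourite points of a random walk. {\it Mathematical Structures -- Computational Mathematics -- Mathematical Modelling} {\bf 2}, 152--157.

\bibitem{F} Feller, W. (1946). The law of the iterated logarithm for identically distributed random variables. {\it Ann. of Math.} {\bf 47}, 631--638.

\bibitem{HS98} Hu, Y. and Shi, Z. (1998). The limits of Sinai's simple random walk in random environment. {\it Ann. Probab.} {\bf 26}, 1477--1521.

\bibitem{HS00} Hu, Y. and Shi, Z. (2000). The problem of the most visited site in random environment. {\it Probab. Theory Related Fields} {\bf 116}, 273--302.

\bibitem{HS15} Hu, Y. and Shi, Z. (2015). The most visited sites of biased random walks on trees. {\it Electron. J. Probab.} {\bf 20}. arXiv:1502.02831.

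\bibitem{HS16} Hu, Y. and Shi, Z. (2016). The slow regime of randomly biased walks on trees. {\it Ann. Probab.} {\bf 44}, 3893--3933.

\bibitem{LL} Lawler, G.F. and Limic, V. (2010). {\it Random Walk: A Modern Introduction.} Cambridge University Press.

\bibitem{Ly} Lyons, R. (1997). A simple path to Biggins' martingale convergence for branching random walk. In: {\it Classical and Modern Branching Processes}, IMA Vol. Math. Appl. {\bf 84}, 217--221. Springer.

\end{thebibliography}

\end{document}
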